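\documentclass[11pt,letterpaper]{amsart}
\usepackage{amssymb,amsfonts}
\numberwithin{equation}{section}

\def\CC{{\mathbb C}}
\def\PP{{\mathbb P}}
\def\QQ{{\mathbb Q}}
\def\ZZ{{\mathbb Z}}
\def\G{{\Gamma}}
\def\bs{\backslash}
\def\Ecal{{\mathcal E}}
\def\Gcal{{\mathcal G}}
\def\Ical{{\mathcal I}}
\def\Jcal{{\mathcal J}}
\def\Mcal{{\mathcal M}}
\def\Ocal{{\mathcal O}}
\def\Qcal{{\mathcal Q}}
\def\Rcal{{\mathcal R}}
\def\Mbar{{\overline M}}
\def\Mhat{{\widehat M}}
\newcommand\proj{\operatorname{Proj}}
\newcommand\sym{\operatorname{Sym}}
\newcommand\GL{\operatorname{GL}}
\newcommand\SL{\operatorname{SL}}
\newcommand\PSL{\operatorname{PSL}}
\newcommand\ord{\operatorname{ord}}
\newcommand\dv{\operatorname{div}}
\newcommand\ordc{\ord_{\rm ch}}
\newcommand\ordn{\ord_{\rm nod}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
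\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remarks}[theorem]{Remarks}

\begin{document}

\title[Poles and zeros of automorphic forms]{Poles and zeros of automorphic forms on the period domain of cubic threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Looijenga and Swierstra identified the invariants of cubic forms in five variables with the automorphic forms on a complex $10$-ball that have poles, of unspecified order, along the chordal mirrors. We sharpen this. The order of a form of weight $k$ along these mirrors lies between $-k$ and $7k/4$, and it is at most $28k/17$ if the form is prime to the discriminant. All three bounds are attained. The leading coefficient is an invariant of binary forms of degree $12$, and we find exactly the weights and orders in which every such invariant occurs. The upper bounds come from a Koecher principle for the nodal mirrors. No third hypersurface in the ball quotient obeys such a principle.
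\end{abstract}

\maketitle

\section*{Introduction}

The periods of the cyclic triple cover of $\PP^4$ branched along a cubic threefold define a point of a $10$-dimensional ball quotient. Allcock--Carlson--Toledo \cite{act} and Looijenga--Swierstra \cite{ls} proved that the stable cubics fill up the complement of one divisor, the chordal divisor. The singular ones lie on a second divisor, the nodal divisor. Theorem 3.1 of \cite{ls} also identifies the invariants of cubic forms with the automorphic forms that are holomorphic away from the chordal divisor, and concludes that no such form has negative weight. It leaves open which polar parts occur, and how far a form can vanish along that divisor.

Our main result, Theorem \ref{thm:main}, answers both questions. The leading coefficient of a form along the chordal divisor is an invariant of twelve points on a line. Except in weight $3$, it can be prescribed at will in every order $\le 0$, and this range is best possible. We thus obtain the dimension of the space of holomorphic forms, in every weight, in terms of classical invariant theory. In the other direction, we show that an invariant of degree $d$ has multiplicity at most $11d/40$ at the chordal cubic, with equality only for the powers of the discriminant. For invariants prime to the discriminant the sharp bound is $9d/34$.

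These bounds express the fact that the vanishing statement of \cite{ls} remains true when the chordal divisor is replaced by the nodal one. We prove this for all subgroups of finite index and without assuming meromorphy, and we show that it fails for every other hypersurface. The Koecher principle of Looijenga \cite{looijenga} (see also Wang--Williams \cite{ww}) does not apply here. It requires that no intersection of mirrors be a single point of the closed ball, and the nodal mirrors violate this at the period point of the Segre cubic. We descend instead along a flag of subballs, corresponding to the singularities $A_1$, $A_2$, $A_2+A_1$ and $2A_2$. Each of these strata is covered by complete curves whose only further degeneration is the next one in the list.

The closest earlier work is that of Casalaina-Martin and Laza \cite{cml}, who computed the canonical class and the natural polarizations of this moduli space. The formula for the chordal order in Lemma \ref{lemma:order} is essentially a restatement of their Theorem 1.2, and the lower bound $-k$ is implicit in \cite{looijenga}. We claim no novelty for these two facts. The Poincar\'e series that we use to prove sharpness also come from \cite{looijenga}. The upper bounds amount to a description of the effective divisors on the moduli space. Questions of that kind have been studied for cubic surfaces by Casalaina-Martin--Grushevsky--Hulek \cite{cgh} and for cubic fourfolds by Barros--He--Kiefer \cite{bhk}.

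\section{Invariants of cubic threefolds and of twelve points}

\subsection*{The leading term at the chordal cubic}
Let $U=\CC^5$, with coordinates $x_0,\dots,x_4$, and put $S:=\sym^3U^*$ and $R:=\CC[S]^{\SL(U)}$. A homogeneous invariant has degree $5k/3$ for some $k\in3\ZZ$. We call $k$ its \emph{weight} and write $R_k$ for the part of weight $k$. A \emph{rational invariant} is a quotient of two nonzero homogeneous invariants. The GIT moduli space is $\Mbar:=\proj R$.

The chordal cubic is given by
\[
F_0:=x_0(x_3^2-x_2x_4)+x_2^3+x_1^2x_4-2x_1x_2x_3 .
\]
It is singular along the curve $C_0$ parameterized by $x_i=u^{4-i}v^i$. By Allcock \cite{allcock}, the stable cubics are those whose singularities are of type $A_1,\dots,A_4$. Their complement in $\Mbar$ consists of an isolated point and the closure of the curve traced out by $F_0+tx_2^3$. That curve passes through the chordal point for $t=0$ only, and its general member has exactly two singular points, both of type $A_5$.

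The $\GL(U)$-orbit $O$ of $F_0$ is closed in the semistable locus $S^{\rm ss}$. The stabilizer of $F_0$ is $\mu_3\times\PSL(2)$, so $\dim O=22$. The tangent space to $O$ at $F_0$ consists of cubics that vanish on $C_0$, and for dimension reasons it contains all of them. Hence restriction to $C_0$ identifies the normal space with the space of binary forms of degree $12$. Let $B=\oplus_m B_m$ be the algebra of $\SL(2)$-invariant polynomials on the latter space, graded by degree.

For a rational invariant $f$, let $m(f)$ be its multiplicity at $F_0$. It has the same multiplicity at all points of $O$. Let $R_k^m\subset R_k$ be the space of invariants of multiplicity $\ge m$. For $f\in R^m_k$ and $G\in S$, the coefficient of $t^m$ in $f(F_0+tG)$ depends only on $G|C_0$. This defines the \emph{leading term}
\[
\rho_k^m:R_k^m\to B_m ,
\]
a linear map with kernel $R_k^{m+1}$.

We also need a local version. Let $\Rcal_k^m$ be the coherent sheaf on $\Mbar$ whose local sections are the $\SL(U)$-invariant sections of $\Ical_O^m$ of weight $k$. Since $S-S^{\rm ss}$ has codimension $\ge2$, we have $H^0(\Rcal^m_k)=R^m_k$. For all $k\in 3\ZZ$ and $m\ge 0$ there is an exact sequence
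\begin{equation}\label{eqn:jets}
0\to\Rcal_k^{m+1}\to\Rcal_k^m\to B_m\to0,
\end{equation}
with $B_m$ placed at the chordal point. Indeed, taking semi-invariants of $\GL(U)$ is exact. A semi-invariant section of the homogeneous bundle $\Ical_O^m/\Ical_O^{m+1}$ is determined by its value at $F_0$. That value can be any element of $B_m$, because $\det^k$ is trivial on the stabilizer and $\mu_3$ acts trivially on $S$.

\subsection*{Some explicit invariants}

\begin{lemma}\label{lemma:binary}
We have $B_1=0$ and $\dim B_2=1$. For every $m\ge2$ some element of $B_m$ is nonzero at $u^6v^6$.
\end{lemma}
\begin{proof}
The dimensions follow from Schur's lemma. A binary form $g$ of degree $12$ acts on binary sextics by $p\mapsto p(\partial_v,-\partial_u)g$. For $g=u^6v^6$ the eigenvalues are $6!\,(-1)^i\binom6i$, $0\le i\le 6$. As $\sum\binom6i^2=924$ and $\sum(-1)^i\binom6i^3=-1680$, the traces of the square and the cube settle the cases $m=2,3$. Their products settle the rest.
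\end{proof}

The second half of the next lemma is a special case of a computation of B\"urgisser and Ikenmeyer \cite{bi}.

\begin{lemma}\label{lemma:low}
We have $R_3=0$ and $R_6\not=0$.
\end{lemma}
\begin{proof}
View a cubic $F$ as a symmetric tensor. The space $R_3$ is spanned by the complete contractions of five copies of $F$ with three determinants. Such a contraction vanishes unless each determinant uses each copy once. In that case it changes sign when two copies are exchanged, and so it vanishes too.

Now choose five different splittings of $\{1,\dots,6\}$ into two triples. Take one copy of $F$ for each of the ten triples and label its slots by the elements of that triple. For each $i$, contract the five slots labeled $i$ with a determinant, ordering them as the splittings are ordered. We evaluate the resulting element of $R_6$ at $\sum x_j^3$. A nonzero term assigns variables to the triples in such a way that triples which meet get different variables. Triples from different splittings always meet, so such a term is given by a bijection between the splittings and the variables. It contributes the sixth power of a sign. The value is therefore $5!$.
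\end{proof}

The discriminant $\Phi\in R$ is irreducible of degree $80$, hence of weight $48$. Its multiplicity is known \cite[Thm.~1.2]{cml}, and we include a short verification.

\begin{lemma}\label{lemma:disc}
We have $m(\Phi)=22$.
\end{lemma}
\begin{proof}
A general pencil through $F_0$ has $80-m(\Phi)$ other singular members, each with one node. Its base locus is a $(3,3)$ surface with $12$ nodes and has Euler characteristic $63-12=51$. So the total space has Euler characteristic $5+51$. A smooth, a one-nodal and a chordal cubic have Euler characteristics $-6$, $-5$ and $4$ (see \cite[\S4]{ls} for the last). Hence $56=-12+10+80-m(\Phi)$.
\end{proof}

\section{Mirrors and flats}

\subsection*{Generalities}
We use the notation of \cite{ls}. Thus $\Ecal$ is the Eisenstein ring, and $\Lambda_j$ is the $\Ecal$-lattice with basis $r_1,\dots,r_j$ for which $h(r_i,r_i)=3$, $h(r_i,r_{i+1})=\sqrt{-3}$ and nonadjacent basis vectors are orthogonal. Put $\Lambda:=\Lambda_{10}\perp\Lambda_1$ and $H:=\CC\otimes_\Ecal\Lambda$, and let $H_+\subset H$ be given by $h(z,z)<0$. The group $\G$ is the subgroup of index two in the unitary group of $\Lambda$ that acts trivially on the discriminant group of the underlying even lattice. We write $M:=\G\bs\PP(H_+)$ and let $M^{\rm bb}$ be its Baily--Borel compactification.

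A \emph{root} is an $r\in\Lambda$ with $h(r,r)=3$, and $r^\perp\subset H$ is its \emph{mirror}. Both are called \emph{chordal} if $h(\Lambda,r)\subset3\Ecal$ and \emph{nodal} otherwise. Let $H_+^\circ$ be the complement in $H_+$ of the chordal mirrors. A \emph{flat} is an intersection of nodal mirrors that meets $H_+$; this includes $H$ itself. For a flat $K$, we let $K^\bullet$ be the set of points of $K_+:=K\cap H_+$ that lie in no smaller flat. So $H^\bullet$ is the complement of the nodal mirrors. We stress that the chordal mirrors are not removed from $K^\bullet$.

Suppose that a chordal mirror $r^\perp$ meets another mirror $r'^\perp$ inside $H_+$. Then $|h(r,r')|<3$, and so $h(r,r')=0$. It follows that \emph{no flat is contained in a chordal mirror}, since otherwise $r$ would be a linear combination of roots orthogonal to it.

Let $K$ be a flat or a chordal mirror, with stabilizer $\G_K$. A \emph{form of weight $k$} on an invariant open subset of $K_+$ is a holomorphic function that is homogeneous of degree $-k$ and invariant under some subgroup of finite index in $\G_K$. No growth condition is imposed. If $\dim\PP(K)\ge2$, then by the usual Koecher principle a form on all of $K_+$ is zero when $k<0$ and constant when $k=0$.

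We shall use the following known results. The first is \cite[Thm.~3.1]{ls}. The others are due to Allcock--Carlson--Toledo \cite{act}; they are collected in \cite[\S2]{cml} and \cite[\S1]{cghl}.
\begin{enumerate}
\item[(a)] The period map identifies the moduli space of stable cubic threefolds with $\G\bs\PP(H_+^\circ)$. It is covered by an isomorphism of orbifold line bundles, which identifies $R_k$ with the space of $\G$-invariant forms of weight $k$ on $H_+^\circ$.
\item[(b)] Let $\epsilon:\Mhat\to\Mbar$ be the Kirwan blowup of the chordal point, obtained by blowing up $O$ and taking the GIT quotient. It is normal and projective, with exceptional divisor $E=\proj B$. The period map extends to a morphism $\pi:\Mhat\to M^{\rm bb}$. This morphism contracts the strict transform $\Sigma$ of the curve $F_0+tx_2^3$ to a cusp and is an isomorphism elsewhere. We thus regard $M$ as an open subset of $\Mhat$, whose complement consists of $\Sigma$ and one point.
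\item[(c)] Let $\Delta\subset\Mhat$ be the strict transform of the discriminant. The preimages of $E$ and $\Delta$ in the ball are the unions of the chordal and of the nodal mirrors. The map $\PP(H_+)\to M$ ramifies along these with orders $6$ and $3$ respectively, and along no other divisor. Distinct chordal mirrors are disjoint in $H_+$.
\item[(d)] The nodal roots orthogonal to a flat $K$ span a lattice $\Lambda_{n_1}\perp\cdots\perp\Lambda_{n_s}$ with all $n_i\le4$. The cubics with period in $K^\bullet\cap H_+^\circ$ have exactly the singularities $A_{n_1},\dots,A_{n_s}$. We call $A_{n_1}+\cdots+A_{n_s}$ the \emph{type} of $K$.
\end{enumerate}
Since $x_2^3|C_0=u^6v^6$, the curve $\Sigma$ meets $E$ in the single point $\sigma$ defined by $u^6v^6$.

\subsection*{Laurent expansions}
Let $K'\subset K$ be flats with $K'$ of codimension one in $K$, and let $e$ span the orthogonal complement of $K'$ in $K$. If $z\in K'^\bullet$, then $z+se\in K^\bullet$ for small $s\not=0$. So a form $f$ of weight $k$ on $K^\bullet$ has an expansion
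\begin{equation}\label{eqn:laurent}
f(z+se)=\sum_{n\in\ZZ}f_n(z)s^n
\end{equation}
with $f_n$ holomorphic on $K'^\bullet$. Here \emph{$f_n$ is a form of weight $k+n$}. Its homogeneity is clear. Its invariance holds because $K'^\perp$ is positive definite and spanned by lattice vectors, so that a subgroup of finite index in $\G_{K'}$ acts trivially on it.

A form of weight $k$ on $H_+^\circ$ can be expanded in the same way along a chordal mirror $K'$. By (c), the coefficients are then forms on all of $K'_+$, so they vanish for $n<-k$.

By (a), a rational invariant can be viewed as a meromorphic function on $H_+$. We denote its orders along the chordal and the nodal mirrors by $\ordc$ and $\ordn$.

\begin{lemma}\label{lemma:order}
Let $f$ be a rational invariant of weight $k$ in which $\Phi$ appears with exponent $\nu(f)$. Then $\ordc f=6m(f)-k$ and $\ordn f=3\nu(f)$. In particular, $\ordc\Phi=84$ and $\ordn\Phi=3$.
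\end{lemma}
\begin{proof}
On the function field of $\Mhat$, the valuations $m$ and $\nu$ are positive multiples of those defined by $E$ and $\Delta$. Both take the value $1$. For $m$ this follows from \eqref{eqn:jets}, as $B_2$ and $B_3$ are nonzero. For $\nu$, divide $\Phi$ by a rational invariant of weight $48$ that is regular and nonzero at $F_0$; one exists by \eqref{eqn:jets}. So the case $k=0$ follows from (c).

Choose $g\in R_l$ with $l>0$ and $g(F_0)\not=0$. Then $m(g)=\nu(g)=\ordn g=0$. The zero set of $g$ in the stable locus stays away from $E$. Hence the leading coefficient of $g$ along a chordal mirror $K'$ has no zeros on $K'_+$. Both it and its inverse are forms, so its weight $l+\ordc g$ is zero. Thus the lemma holds for $g$. It also holds for $f^l/g^k$, and therefore for $f$.
\end{proof}

\subsection*{Forms of negative weight on flats}
Let $N_1,N_2,N_3,N_4\subset M$ be the images of the sets $K^\bullet$, where $K$ runs over the flats of type
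\[
A_1,\qquad A_2,\qquad A_2+A_1,\qquad 2A_2
\]
respectively, and put $N_5:=\emptyset$. For $i\le4$, the subvariety $N_i$ is locally closed of pure codimension $i$. Its dense open subset $N_i-E$ is the moduli space of cubics with the indicated singularities. Our main geometric input is the following statement, whose proof occupies Section \ref{sect:curves}.

\begin{proposition}\label{prop:curves}
For $1\le i\le4$, every point of a dense Zariski open subset of $N_i$ lies on a complete irreducible curve contained in $N_i\cup N_{i+1}$.
\end{proposition}

\begin{corollary}\label{cor:negative}
If $K$ is a flat of one of these four types, then every form of negative weight on $K^\bullet$ is zero.
\end{corollary}
\begin{proof}
We use descending induction on the codimension $i$ of $K$. Let $f$ be such a form, invariant under $\G'\subset\G_K$. The preimage $\Omega$ of $N_i\cup N_{i+1}$ in $K_+$ is open. It is the union of $K^\bullet$ and the sets $K'^\bullet$, where $K'\subset K$ is a flat of the next type in the list (there are none if $i=4$). By induction, the coefficients $f_n$ with $n<0$ in \eqref{eqn:laurent} vanish for each such $K'$. So $f$ extends holomorphically to $\Omega$.

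The morphism $\G'\bs\PP(K_+)\to M$ is finite, and its image is the closure of a component of $N_i$. Take a general point of that component and a curve through it as in Proposition \ref{prop:curves}. This curve lies in the image, so it is the image of a complete irreducible curve in $\G'\bs\PP(\Omega)$. On the latter, a power of $f$ is a section of a line bundle of negative degree, because the automorphic line bundle is ample. Hence $f$ vanishes there. The zero set of $f$ therefore maps onto a set containing a dense open subset of the component, which forces $f=0$.
\end{proof}

\section{The main result}

\subsection*{A vanishing theorem}
Let $\lambda$ be the pull-back to $\Mhat$ of the ample $\QQ$-divisor class of weight one on $M^{\rm bb}$. It is nef and big, and $\lambda\cdot\Sigma=0$. A rational invariant $g$ of weight $k$ defines a $\QQ$-divisor $\dv(g)\sim_\QQ k\lambda$ on $\Mhat$. Its coefficients are the orders of $g$ on the ball divided by the ramification indices.

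If $g\in R_k$ with $k>0$ is nonzero at $F_0$, then $\dv(g)+\frac k6E$ is the pull-back of a $\QQ$-Cartier divisor on $\Mbar$. So $E$ is $\QQ$-Cartier. Lemma \ref{lemma:order} and the Hurwitz formula give
\begin{equation}\label{eqn:classes}
\Delta+14E\sim_\QQ48\lambda,\qquad K_{\Mhat}+\tfrac23\Delta+\tfrac56E\sim_\QQ11\lambda ,
\end{equation}
in agreement with \cite[Thm.~1.2]{cml}. In particular, $\Delta$ and $K_\Mhat$ are $\QQ$-Cartier as well.

Let $k\in3\ZZ$ and $m\ge0$, and put $n:=6m-k$. Choose a rational invariant $g$ of weight $k$ and define $D_k^m:=\dv(g)-\frac n6E$. By Lemma \ref{lemma:order}, this is an integral Weil divisor, and multiplication by $g$ gives an isomorphism $\epsilon_*\Ocal(D^m_k)\cong\Rcal^m_k$. Eliminating $E$ by means of \eqref{eqn:classes}, we find
\begin{equation}\label{eqn:adjoint}
D_k^m-K_\Mhat-\frac{51+n}{84}\,\Delta\ \sim_\QQ\ \Big(k-\frac{57+4n}{7}\Big)\lambda .
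\end{equation}
We therefore need to control the multiplier ideal $\Jcal(c\Delta)$ of the pair $(\Mhat,c\Delta)$ (see \cite[Ch.~9]{lazarsfeld}). Recall that a function $\phi$ lies in it if and only if all log discrepancies of $(\Mhat,c\Delta-\dv\phi)$ are positive. This can be tested after a finite cover, using the crepant pull-back.

\begin{lemma}\label{lemma:multiplier}
Let $0\le c\le\frac{19}{28}$. Then $\Jcal(c\Delta)$ is trivial on $M$. At a general point of $\Sigma$ it contains the ideal $\Ical_\Sigma$, and it is trivial there if $c<\frac23$.
\end{lemma}
\begin{proof}
In the crepant pull-back to the ball, the nodal mirrors have coefficient $3c-2\le\frac1{28}$ and the chordal ones have a negative coefficient. The lattices $\Lambda_1,\dots,\Lambda_4$ have $1,4,12,40$ mirrors. So a flat of codimension $j$ lies on at most $10j$ nodal mirrors. Blowing up the flats gives a log resolution on which all log discrepancies are positive. This proves the first assertion.

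A general point of $\Sigma$ represents a cubic with two $A_5$-singularities. The identity component of its automorphism group is $\CC^\times$, acting on the $x_i$ with weights $2,1,0,-1,-2$. A Luna slice has dimension $11$ and deforms the two singularities versally \cite[Lemma 2.4]{act}. The classifying map can be chosen equivariant \cite{rim}. So, formally, the slice is the product of a line with trivial action and the space of pairs of polynomials
\[
x^6+a_2x^4+\cdots+a_6,\qquad x^6+b_2x^4+\cdots+b_6,
\]
where $a_i$ has weight $i$ and $b_i$ has weight $-i$. Up to a unit, $\Phi$ is the product $\delta(a)\delta(b)$ of their discriminants. Thus $\Mhat$ is formally a finite quotient of $\CC\times Z$, with $Z:=(\CC^5\times\CC^5)/\!\!/\CC^\times$, and $\Sigma$ corresponds to the vertex of $Z$. Ramification only lowers the coefficients of a crepant pull-back. It therefore suffices to treat $Z$ with $c$ times the divisor of $\delta(a)\delta(b)$.

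The toric variety $Z$ is a cone, graded by the weight in $a$. Let $Z'\to Z$ be the corresponding weighted blowup of the vertex. Its exceptional divisor $T$ has log discrepancy $2+3+4+5+6=20$ over $Z$, and $\delta(a)\delta(b)$ vanishes to order $30$ along $T$. So the crepant pull-back is $(30c-19)T+c\Delta'$, where $\Delta'$ is the strict transform.

Now $Z'$ is the quotient of $(\CC^5-\{0\})^2\times\CC$ by a torus that acts with finite stabilizers and freely in codimension one. Here $T$ comes from the last factor and $\Delta'$ from the first two. On $\CC^5-\{0\}$, the function $\delta$ is locally a product of discriminants of type $A_j$ with $j\le4$, in separate variables. Such a discriminant has log canonical threshold $\frac12+\frac1{j+1}\ge\frac7{10}>c$, as one sees by pulling back to the braid arrangement. Hence $(Z',eT+c\Delta')$ has positive log discrepancies for every $e<1$. We may take $e=30c-19$ if $c<\frac23$. In any case we may take $e=30c-20\le\frac5{14}$, and this shows that every function vanishing at the vertex lies in the multiplier ideal.
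\end{proof}

\begin{proposition}\label{prop:vanishing}
Let $n=6m-k$. If $-3\le n\le6$ and $7k>57+4n$, then $H^1(\Mhat,\Ocal(D_k^m))=0$.
\end{proposition}
\begin{proof}
Put $D:=D_k^m$ and $c:=(51+n)/84\le\frac{19}{28}$. For a log resolution $\mu:Y\to\Mhat$, consider
\[
\Gcal:=\mu_*\Ocal_Y\big(K_Y+\lceil\mu^*(D-K_\Mhat-c\Delta)\rceil\big).
\]
Comparing coefficients gives $\Jcal(c\Delta)\Ocal(D)\subset\Gcal\subset\Ocal(D)$. By \eqref{eqn:adjoint}, the divisor that is rounded up is nef and big. So $H^1(\Gcal)=0$ by the Kawamata--Viehweg theorem \cite[\S9.1]{lazarsfeld}. It remains to show that $\Qcal:=\Ocal(D)/\Gcal$ has no $H^1$. If $n\le3$, then $c<\frac23$ and $\Qcal$ has finite support by Lemma \ref{lemma:multiplier}, so we are done.

The case $n=0$, applied to large and divisible $k$, shows that $R^1\pi_*\Ocal_\Mhat=0$ (by Serre vanishing on $M^{\rm bb}$). As the fibers of $\pi$ have dimension $\le1$, it follows that $H^1(\Ocal_\Sigma)=0$. So $\Sigma\cong\PP^1$.

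Now let $n=6$, so that $6$ divides $k$. By Lemma \ref{lemma:multiplier}, the sheaf $\Ical_\Sigma\Qcal$ has finite support. Hence $H^1(\Qcal)$ is a quotient of $H^1(\Ocal(D)\otimes\Ocal_\Sigma)$. Let $w\in\Lambda$ be a primitive isotropic vector representing the cusp $\pi(\Sigma)$. The stabilizer of the line $\CC w$ multiplies $w$ by sixth roots of unity. So $h(z,w)^{-k}$ is an invariant form of weight $k$ without zeros near that cusp. It gives an isomorphism $\Ocal(D)\cong\Ocal(-E)$ on an analytic neighborhood of $\Sigma$. Modulo torsion, $\Ocal(D)\otimes\Ocal_\Sigma$ is therefore the ideal of the scheme $E\cap\Sigma$ in $\Sigma$.

This scheme is the reduced point $\sigma$. Indeed, by \eqref{eqn:jets} and Lemma \ref{lemma:binary} there are local sections $\phi_j$ of $\Rcal_0^j$, for $j=2,3$, whose leading terms are nonzero at $u^6v^6$. The function $\phi_3/\phi_2$ is regular at $\sigma$ and vanishes on $E$, and on $F_0+tx_2^3$ it has a simple zero at $t=0$. We conclude by noting that $H^1(\PP^1,\Ocal(-1))=0$.
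\end{proof}

\subsection*{Poles and zeros along the mirrors}

\begin{theorem}\label{thm:main}
Identify $R=\CC[\sym^3U^*]^{\SL(U)}$ with the algebra of $\G$-invariant forms on $H_+^\circ$ by means of the period map.
\begin{enumerate}
\item[(i)] A nonzero $f\in R_k$ has order $6m(f)-k$ along the chordal mirrors, and
\[
-k\le\ordc f\le\tfrac74k .
\]
Equality holds on the right exactly when $f$ is a scalar times a power of $\Phi$. If $\Phi$ does not divide $f$, then $\ordc f\le\frac{28}{17}k$. Each of the three bounds is attained in positive weight. In terms of the degree $d$ of $f$, the upper bounds read $m(f)\le\frac{11}{40}d$ and $m(f)\le\frac9{34}d$.
\item[(ii)] Let $k\ge6$ be a multiple of $3$, and let $m\ge 0$, $m\not=1$. The leading term $\rho_k^m:R_k^m\to B_m$ is surjective if and only if $6m-k\le0$. In particular, the space of $\G$-invariant forms of weight $k$ that are holomorphic on all of $H_+$ has dimension
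\[
\dim R_k-\sum_{0\le j<k/6}\dim B_j .
\]
\item[(iii)] Every form of weight $k$ on the complement $H^\bullet$ of the nodal mirrors, for any subgroup of finite index in $\G$, is meromorphic on $H_+$. It is zero if $k<0$ and constant if $k=0$. If $k>0$, its poles have order at most $k$, and this bound is attained. On the other hand, let $Z\subset M$ be a nonempty algebraic hypersurface other than $E\cap M$ and $\Delta\cap M$. Then there is a nonzero $\G$-invariant form of negative weight on the preimage of $M-Z$.
\end{enumerate}
\end{theorem}
\begin{proof}
We begin with the nodal part of (iii). Let $f$ be a form of weight $k$ on $H^\bullet$ and expand it as in \eqref{eqn:laurent} along a nodal mirror. By Corollary \ref{cor:negative}, we have $f_n=0$ for $n<-k$. So outside a subset of codimension two, $f$ has order at least $-k$ along the mirrors. By Hartogs' theorem it is meromorphic on $H_+$, with the stated bound. If $k\le0$, it is holomorphic on $H_+$, hence zero or constant.

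For sharpness consider, as in \cite{looijenga}, the series
\[
\Psi(z):=\sum_{r\text{ a nodal root}}h(z,r)^{-24}.
\]
The number of roots with $|h(z,r)|\le N$ is $O(N^{22})$, locally uniformly in $z\in H_+$, because $z^\perp$ is positive definite. So the series converges normally on $H^\bullet$ to a $\G$-invariant form of weight $24$. The six roots with a given mirror contribute equal terms, and hence $\Psi$ has a pole of order exactly $24$ along each nodal mirror.

We next prove (i). The formula for the order and the lower bound follow from Lemma \ref{lemma:order}, and the lower bound is attained when $f(F_0)\not=0$. For the upper bounds we may assume that $n:=\ordc f>0$. Then $g:=f^{84}/\Phi^n$ has order zero along the chordal mirrors, so it is a nonzero form on $H^\bullet$. Its weight $84k-48n$ is therefore nonnegative, which means that $n\le\frac74k$. If equality holds, then $g$ is constant and $f$ is a scalar times a power of the irreducible polynomial $\Phi$. Conversely, $\Phi$ satisfies $84=\frac74\cdot48$.

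If $\Phi$ does not divide $f$, then $g$ has a pole of order $3n$ along the nodal mirrors. Hence $3n\le84k-48n$, that is, $n\le\frac{28}{17}k$. The form $\Phi^8\Psi$ is holomorphic of weight $408$ and has order zero along the nodal mirrors. It is thus an element of $R$ prime to $\Phi$. Its chordal order is at least $8\cdot84=\frac{28}{17}\cdot408$, so it attains the bound.

We can now finish (iii). If $Z$ contains both $E\cap M$ and $\Delta\cap M$, take $1/\Phi$. Otherwise $Z$ has a component different from both. On the stable locus this component is the zero set of an invariant $f\in R_k$ prime to $\Phi$, with $k>0$. By (i), we have $n:=\ordc f<\frac74k$. Take $1/f$ if $n\le0$, and $\Phi^n/f^{84}$ if $n>0$.

It remains to prove (ii). Suppose first that $n=6m-k>0$ and let $f\in R_k^m$ be nonzero. The effective $\QQ$-Cartier divisor $\dv(f)-\frac n6E$ has degree $-\frac n6E\cdot\Sigma<0$ on $\Sigma$, so it contains $\Sigma$. Thus $f(F_0+tx_2^3)=0$ for all $t$, and $\rho_k^m(f)$ vanishes at $u^6v^6$. By Lemma \ref{lemma:binary}, $\rho_k^m$ is not surjective.

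For the converse, let $k\ge9$. Put $m_0:=\lfloor k/6\rfloor+1$ if $k\ge12$, and $m_0:=1$ if $k=9$. Then $6m_0-k$ equals $6$ for even $k\ge12$, equals $3$ for odd $k\ge15$, and equals $-3$ for $k=9$. In each case Proposition \ref{prop:vanishing} applies to $D_k^{m_0}$. By the Leray spectral sequence of $\epsilon$, we get $H^1(\Mbar,\Rcal_k^{m_0})=0$. So $R_k$ maps onto the sections of the skyscraper sheaf $\Rcal_k^0/\Rcal_k^{m_0}$. In view of \eqref{eqn:jets}, $\rho_k^m$ is then surjective for all $m<m_0$.

Finally let $k=6$, where only $m=0$ is at issue. By Lemma \ref{lemma:low} there is a nonzero $f\in R_6$, and $m(f)\le2$ by (i). We have $m(f)\not=1$ because $B_1=0$. We also have $m(f)\not=2$, because the leading term would vanish at $u^6v^6$ and no nonzero element of $B_2$ does. So $m(f)=0$, as required.

The holomorphic forms of weight $k$ make up $R_k^{\lceil k/6\rceil}$. The dimension formula follows, since $\rho_k^j$ has kernel $R_k^{j+1}$.
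\end{proof}

\begin{remarks}
Weight $3$ has to be excluded in (ii), since $R_3=0$ and $B_0=\CC$.

Part (i) describes the divisors on $\Mhat$, whose rational class group has basis $\lambda,E$. The effective cone is spanned by $E$ and $\Delta$. Every other prime divisor lies in the cone spanned by $\lambda+\frac16E$ and $\lambda-\frac{14}{51}E$, and both of these rays contain prime divisors.

The variety $M-\Delta$ parameterizes the smooth cubic threefolds together with the smooth hyperelliptic curves of genus five. By (iii), all its holomorphic functions are constant, although it becomes affine when the one divisor $E$ is removed.

Two questions are not settled here. We do not determine the image of $\rho^m_k$ when $0<6m-k<\frac74k$, and we do not know whether the bigraded algebra $\oplus_{k,m}R^m_k$ is finitely generated.
\end{remarks}

\section{Complete families of singular cubic threefolds}\label{sect:curves}

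We use the classical projection from a double point, in the form given in \cite[\S3.1]{cml}. Let $Q$ and $G$ be a quadratic and a cubic form in $x_1,\dots,x_4$ that define a reduced curve $D\subset\PP^3$. Suppose that either $Q$ has rank $4$, or $Q$ has rank $3$ and $D$ misses its vertex. Then the cubic threefold $x_0Q+G=0$ has at $[1:0:0:0:0]$ a singularity of type $A_1$ or $A_2$ respectively. Its other singular points correspond bijectively to those of $D$ and have the same types. Every stable cubic with a chosen point of type $A_1$ or $A_2$ arises in this way, and the pointed cubic and the curve $D$ determine each other up to projective equivalence.

If $Q$ has rank $3$, we identify the cone with $\PP(1,1,2)$ by
\[
(x_1,x_2,x_3,x_4)=(y,u^2,uv,v^2).
\]
Then $D$ is given by a weighted form of degree $6$ in which $y^3$ occurs. We call such a curve a \emph{sextic}. It has arithmetic genus $4$ and dualizing sheaf $\Ocal(2)$.

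\subsection*{Three covering families}

\begin{lemma}\label{lemma:a1}
Every point of $N_1-E$ lies on a complete irreducible curve in $N_1\cup N_2$.
\end{lemma}
\begin{proof}
The smooth curves $D$ are the canonical curves of genus $4$. So the nonhyperelliptic part of the moduli space $\Mcal_4$ maps bijectively onto $(N_1\cup N_2)-E$. Its complement in the Satake compactification of $\Mcal_4$ has codimension two. A general complete intersection curve through a given point avoids that complement.
\end{proof}

Let $C$ be a smooth plane quartic and $r\in C$, and let the tangent line at $r$ cut out the divisor $2r+p+q$. The line bundle $L:=\omega_C(-r)$ has degree $3$ and is generated by two sections $u,v$. The sections of $L^2\cong\omega_C(p+q)$ have a basis $u^2,uv,v^2,y$. We get a map $[u:v:y]:C\to\PP(1,1,2)$ that misses the vertex. By Riemann--Roch, it embeds every subscheme of length two except $p+q$. So it is birational onto a sextic $D$. As the genus drops by one, $D$ has exactly one singular point. This is a node if $p\not=q$ and an ordinary cusp if $p=q$. Let $\tau(C,r)\in N_3\cup N_4$ be the associated cubic threefold. The construction works in families, so $\tau$ is a morphism on the moduli space of pointed smooth plane quartics.

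\begin{lemma}\label{lemma:a2a1}
The morphism $\tau$ has finite fibers and maps onto $(N_3\cup N_4)-E$. The point $\tau(C,r)$ lies in $N_4$ if and only if the tangent line at $r$ cuts out a divisor $2r+2p$. Every point of $N_3-E$ lies on a complete irreducible curve in $N_3\cup N_4$.
\end{lemma}
\begin{proof}
Let $D$ be a sextic whose only singular point is a node or an ordinary cusp. It is irreducible, since curves of degrees $2$ and $4$ on the cone have intersection number $4$. Its normalization $C$ has genus $3$, and the rulings cut out a base point free pencil of degree $3$ on it. So $C$ is not hyperelliptic and this pencil is $|\omega_C(-r)|$ for a unique $r$. If $p+q$ is the conductor, then pulling back the dualizing sheaf gives $\omega_C(p+q)\cong\omega_C^2(-2r)$. Hence $2r+p+q$ is canonical and $D$ comes from $(C,r)$. A cubic has only finitely many singular points to project from, so the first two assertions follow. For the last, fix $C$ and let $r$ vary.
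\end{proof}

\begin{lemma}\label{lemma:a2}
Every point of $N_2-E$ lies on a complete irreducible curve in $N_2\cup N_3$.
\end{lemma}
\begin{proof}
Any sextic can be brought into the form $y^3+f_4(u,v)y+f_6(u,v)=0$, with $(f_4,f_6)\in\CC^{12}$. Those singular at a given smooth point of the cone make up an affine subspace of codimension $3$. So the singular sextics form an irreducible closed subset of dimension at most $11$. In it, the sextics with just one node form an open subset, which is nonempty by the construction of $\tau$. Hence in the weighted projective space of pairs $(f_4,f_6)$, the sextics that are neither smooth nor one-nodal have codimension $\ge2$. Join the given point to a smooth sextic not isomorphic to it by a complete irreducible curve that avoids this locus. The image of that curve in $M$ is as required.
\end{proof}

\subsection*{Cubics with two $A_2$-singularities}
The curves that we construct in $N_4$ pass through the chordal divisor. Let $P$ be the coarse moduli space of triples consisting of a smooth curve $C$ of genus $3$, an odd theta characteristic, and a point $r$ of its effective divisor. For any family of curves these data form a finite flat cover of degree $56$. So $P\to\Mcal_3$ is finite and open.

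Let $P_h\subset P$ be the preimage of the hyperelliptic locus. For a hyperelliptic curve the data are the $56$ ordered pairs of distinct Weierstrass points. So the cover is \'etale there, and $P$ is normal along $P_h$. The monodromy permutes these pairs transitively, so $P_h$ is an irreducible divisor. By Lemma \ref{lemma:a2a1}, $\tau$ maps $P-P_h$ onto $N_4-E$ with finite fibers. Since $\Mhat$ is projective, $\tau$ extends as a morphism to $\Mhat$ across a dense open subset $P_h^\circ$ of $P_h$.

The degeneration in the next proof is a version, for singular cubics, of the one studied by Collino \cite{collino}.

\begin{lemma}\label{lemma:hyperelliptic}
The extension of $\tau$ maps a general point of $P_h$ into $N_4$.
\end{lemma}
\begin{proof}
Let $\varphi(u)=\sum_{i=0}^6a_iu^i$ have six distinct nonzero roots and put
\[
G:=a_0x_3^3+a_1x_2x_3^2+a_2x_2^2x_3+a_3x_2^3+a_4x_1x_2^2+a_5x_1^2x_2+a_6x_1^3 .
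\]
Then $G|C_0=u^3v^3\sum a_iu^iv^{6-i}$. This binary form is stable. So as $t\to0$, the cubic $F_0+tG$ tends in $\Mhat$ to the point of $E\cap M$ that it defines. When $\varphi$ varies, these points sweep out an irreducible set of dimension $5$.

For $t\not=0$, the cubic $F_0+tG$ corresponds to the sextic
\[
D_t:\ (vy-u^3)^2+t\,g(u,v,y)=0,\qquad g(u,v,y):=G(y,u^2,uv,v^2).
\]
In the chart $v=1$ it has an ordinary cusp at the origin, with leading terms $y^2+ta_0u^3$. The substitution $t=s^2$, $y=u^3+sw$ turns its equation into
\[
w^2+g(u,1,u^3+sw)=0 .
\]
At $s=0$ this is the reduced irreducible curve $w^2=-u^3\varphi(u)$. Its smooth model $C_\varphi$ is the hyperelliptic curve of genus $3$ branched at $0$, $\infty$ and the roots of $\varphi$.

It follows that for small $t\not=0$ some component of $D_t$ has geometric genus $\ge3$. A proper component would have degree $2$ or $4$, hence genus $\le1$. So $D_t$ is integral, the cusp is its only singular point, and its normalization $C_t$ has genus $3$. The stable limit of the curves $C_t$ has a component birational to $C_\varphi$, and so it equals $C_\varphi$. By Lemma \ref{lemma:a2a1}, the curves $D_t$ define an arc in $P-P_h$. As $P\to\Mcal_3$ is finite, this arc converges to a point $x_\varphi\in P_h$ above $C_\varphi$.

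Every hyperelliptic curve of genus $3$ is of the form $C_\varphi$. So for general $\varphi$ the point $x_\varphi$ lies in $P_h^\circ$, and these points are Zariski dense in $P_h$. By continuity, $\tau(x_\varphi)$ is the point of $E\cap M$ found above. Hence $\tau(P_h^\circ)$ is an irreducible subset of dimension $5$ of $E\cap\overline{N}_4$ whose general point lies in $M$.

The set $(\overline N_4-N_4)\cap M$ is a finite union of images of flats of codimension $\ge5$. No flat is contained in a chordal mirror, so this set meets $E$ in dimension $\le4$. A general point of $\tau(P^\circ_h)$ therefore lies in $N_4$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:curves}]
The cases $i=1,2,3$ are Lemmas \ref{lemma:a1}, \ref{lemma:a2} and \ref{lemma:a2a1}. Let $i=4$. By Lemma \ref{lemma:hyperelliptic}, there is a closed subset $P'\subset P_h$, of codimension $\ge2$ in $P$, such that $\tau$ defines a morphism $P-P'\to N_4$. The image of $P'$ in $\Mcal_3$ has codimension $\ge2$, and so has the boundary of $\Mcal_3$ in its Satake compactification. Thus every nonhyperelliptic point of $\Mcal_3$ lies on a complete curve in $\Mcal_3$ that avoids the image of $P'$. The preimage of that curve in $P$ is complete and of pure dimension one. So every point of $P-P_h$ lies on a complete irreducible curve in $P-P'$. This curve is not contracted by $\tau$, because $\tau$ has finite fibers on $P-P_h$. Since $\tau(P-P_h)=N_4-E$, the proposition follows.
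\end{proof}

\begin{thebibliography}{99}

\bibitem{allcock} D.~Allcock, \emph{The moduli space of cubic threefolds}, J. Algebraic Geom. 12 (2003), 201--223.

\bibitem{act} D.~Allcock, J.~Carlson, D.~Toledo, \emph{The moduli space of cubic threefolds as a ball quotient}, Mem. Amer. Math. Soc. 209 (2011), no.~985. Numbering as in arXiv:math/0608287.

\bibitem{bhk} I.~Barros, S.~He, P.~Kiefer, \emph{Finite generation of Noether--Lefschetz divisors and the slope of the moduli space of cubic fourfolds}, arXiv:2602.08463.

\bibitem{bi} P.~B\"urgisser, C.~Ikenmeyer, \emph{Fundamental invariants of orbit closures}, J. Algebra 477 (2017), 390--434.

\bibitem{cgh} S.~Casalaina-Martin, S.~Grushevsky, K.~Hulek, \emph{The birational geometry of moduli of cubic surfaces and cubic surfaces with a line}, arXiv:2312.15369.

\bibitem{cghl} S.~Casalaina-Martin, S.~Grushevsky, K.~Hulek, R.~Laza, \emph{Complete moduli of cubic threefolds and their intermediate Jacobians}, Proc. London Math. Soc. 122 (2021), 259--316.

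\bibitem{cml} S.~Casalaina-Martin, R.~Laza, \emph{The moduli space of cubic threefolds via degenerations of the intermediate Jacobian}, J. Reine Angew. Math. 633 (2009), 29--65.

\bibitem{collino} A.~Collino, \emph{The fundamental group of the Fano surface I}, in: Algebraic threefolds (Varenna, 1981), Lecture Notes in Math. 947, Springer, 1982.

\bibitem{lazarsfeld} R.~Lazarsfeld, \emph{Positivity in algebraic geometry II}, Springer, 2004.

\bibitem{looijenga} E.~Looijenga, \emph{Compactifications defined by arrangements I: the ball quotient case}, Duke Math. J. 118 (2003), 151--187.

\bibitem{ls} E.~Looijenga, R.~Swierstra, \emph{The period map for cubic threefolds}, Compos. Math. 143 (2007), 1037--1049.

\bibitem{rim} D.~S.~Rim, \emph{Equivariant $G$-structure on versal deformations}, Trans. Amer. Math. Soc. 257 (1980), 217--226.

\bibitem{ww} H.~Wang, B.~Williams, \emph{Modular forms with poles on hyperplane arrangements}, arXiv:2112.06524.

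\end{thebibliography}

\end{document}
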